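\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\allowdisplaybreaks[1]
\renewcommand*{\bar}{\overline}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Zk}{\mathbb{Z}_k}
\newcommand{\Rk}{\mathbb{R}_k(q)}
\newcommand{\Sk}{\mathbb{S}_k(q)}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\hyp}{{_{3}F_2}\left(\vec{t} \; \big| \; 1\right)_{q,k}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Paley Graphs and Labelings of $K_5$]{Complete Subgraphs of Generalized Paley Graphs and Labelings of $K_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_k(q)$ be the generalized Paley graph, in which two elements of $\Fq$ are adjacent when they differ by a non-zero $k$-th power. Dawsey and McCarthy expressed the number of its complete subgraphs of order four, for every $k$, in terms of Jacobi sums and finite field hypergeometric functions. Their proof evaluates ten families of reducible hypergeometric terms, one after another. We give a short, self-contained proof of the same formula. The ten families correspond to the ten edges of $K_5$, and a single product identity handles all of them. We use only orthogonality of characters and changes of variable.
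\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}
In 1955, Greenwood and Gleason \cite{GG} showed that the Ramsey number $R(4,4)$ is $18$. Their lower bound comes from the Paley graph on $17$ vertices, which has no complete subgraph of order four. Evans, Pulham and Sheehan \cite{EPS} later counted such subgraphs in every Paley graph of prime order.

The same question can be asked of the \emph{generalized Paley graphs} of Lim and Praeger \cite{LP}. Fix an integer $k \geq 2$ and a prime power $q$ satisfying
\begin{equation}\label{for_Hyp}
k \mid q-1 \ \textup{ for $q$ even}, \qquad\qquad 2k \mid q-1 \ \textup{ for $q$ odd}.
\end{equation}
Under this hypothesis, which we keep throughout, the non-zero $k$-th powers form a subgroup $S_k$ of index $k$ in $\Fq^*$, and $-1 \in S_k$. Joining $x,y \in \Fq$ whenever $x-y \in S_k$ gives the graph $G_k(q)$. We write $\mathcal{K}_m(G_k(q))$ for the number of its complete subgraphs of order $m$.

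Dawsey and McCarthy \cite{DM} determined $\mathcal{K}_4(G_k(q))$ in two steps. They first wrote it as a sum of $k^5$ hypergeometric values. They then evaluated, in terms of Jacobi sums, the total contribution of the \emph{reducible} terms, whose parameters satisfy at least one of ten linear conditions. Most of the work is in the second step. It draws on six ${_3F_2}$ reduction formulae and a ${_2F_1}$ evaluation of Greene \cite{G2}, and it has ten cases, each of which must exclude all the earlier ones. Three of the cases are worked out in \cite{DM}, and the outcomes of the other seven are listed. We know of no other proof. McCarthy and Springfield \cite{MS2} follow the same ten cases for a directed analogue, and in \cite{MS} they reduce the number of remaining terms that have to be evaluated.

Our aim is to replace these ten computations by one. We regard the ten linear forms as labels on the edges of the complete graph $K_5$, in such a way that the hypergeometric value is unchanged when the five vertices are permuted. After adding a correction term, whose total is easy to find, every reducible value is given by one product identity, Lemma \ref{lem_Product}. Summing this identity takes a few lines, and the coefficients $5$, $10$ and $15$ of the formula appear as the numbers of vertices, edges and pairs of disjoint edges of $K_5$. We assume no hypergeometric identity, and we need neither Gauss sums nor the absolute value of a Jacobi sum.

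The symmetry itself is not new. It is a finite field version of Thomae's relations \cite{T}, and groups of such transformations are used in \cite{DM, MS} to collect equal terms among those which are \emph{not} reducible. What we add is the correction term and its use, together with the symmetry, on the reducible terms. The geometry which suggests this is described in Section \ref{sec_Moduli}.

\section{Statement of Results}\label{sec_Results}
The three theorems below are those of \cite[Section 2]{DM}, in their full generality and in the notation of that paper.

\subsection{Complete Subgraphs of Order Four}
Every multiplicative character of $\Fq$, the trivial one included, takes the value $0$ at $0$, and a bar denotes the inverse character. Put
$$J(A,B) := \sum_{x \in \Fq} A(x)B(1-x) \qquad \textup{and} \qquad \binom{A}{B} := \frac{B(-1)}{q} \, J(A,\bar{B}).$$
Fix a character $\chi$ of order $k$. By (\ref{for_Hyp}) we have $\chi(-1)=1$. For $\vec{t}=(t_1,\dotsc,t_5) \in (\Zk)^5$, the relevant value of Greene's hypergeometric function \cite{G2} is
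\begin{equation}\label{for_Def}
\hyp := \frac{q}{q-1} \sum_{\psi} \binom{\chi^{t_1}\psi}{\psi} \binom{\chi^{t_2}\psi}{\chi^{t_4}\psi} \binom{\chi^{t_3}\psi}{\chi^{t_5}\psi},
\end{equation}
with $\psi$ running over all $q-1$ characters of $\Fq^*$.

\begin{theorem}\label{thm_Main1}
For all $k \geq 2$ and all prime powers $q$ satisfying \textup{(\ref{for_Hyp})},
$$\mathcal{K}_4(G_k(q)) = \frac{q^3(q-1)}{24 \, k^6} \sum_{\vec{t} \in (\Zk)^5} \hyp.$$
\end{theorem}

Let $X_k$ consist of those $\vec{t} \in (\Zk)^5$ for which
$$\{t_1,t_2,t_3\} \cap \{0,t_4,t_5\} = \emptyset \qquad \textup{and} \qquad t_1+t_2+t_3 \neq t_4+t_5.$$
The reducible terms are those with $\vec{t} \notin X_k$. With all indices in $\Zk$, set
$$\Rk := \sum_{s,\,t,\,s+t \,\neq\, 0} J(\chi^s,\chi^t)
\qquad \textup{and} \qquad
\Sk := \sum_{\substack{s,\,t,\,v \,\neq\, 0 \\ s+t,\, v+t,\, v-s \,\neq\, 0}} J(\chi^s,\chi^t) \, J(\chi^{-s},\chi^v).$$
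The main theorem is the following.

\begin{theorem}\label{thm_Main2}
For all $k \geq 2$ and all prime powers $q$ satisfying \textup{(\ref{for_Hyp})},
\begin{multline*}
\mathcal{K}_4(G_k(q)) = \frac{q(q-1)}{24 \, k^6}
\Biggl[ 10 \, \Rk^2 + 5(q-2k^2+1) \, \Rk - 15 \, \Sk + q^2 \\
- 5(2k^2-3k+2) \, q + 15k^3 - 10k^2 + 1 + q^2 \sum_{\vec{t} \in X_k} \hyp \Biggr].
\end{multline*}
\end{theorem}

\subsection{Complete Subgraphs of Order Three}
We obtain the number of triangles along the way.

\begin{theorem}\label{thm_Main3}
For all $k \geq 2$ and all prime powers $q$ satisfying \textup{(\ref{for_Hyp})},
$$\mathcal{K}_3(G_k(q)) = \frac{q(q-1)}{6k^3} \, (\Rk + q - 3k + 1).$$
\end{theorem}

\section{Preliminaries}\label{sec_Prelim}

\subsection{Jacobi Sums}
It is convenient to index Jacobi sums by triples. Let $P:=\{0,1,\infty\}$ and
$$T := \{ \alpha=(\alpha_0,\alpha_1,\alpha_\infty) \in (\Zk)^3 \mid \alpha_0+\alpha_1+\alpha_\infty=0 \}.$$
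For $\alpha \in T$, let $z(\alpha) \in \{0,1,3\}$ be the number of zero entries of $\alpha$, and define
$$J(\alpha) := J(\chi^{\alpha_0},\chi^{\alpha_1}) \qquad \textup{and} \qquad \tJ(\alpha) := J(\alpha)+z(\alpha).$$
In this notation, the standard facts we need read as follows.

\begin{prop}\label{prop_Jac}
\
\begin{itemize}
\item[(a)] $J(\alpha)$ does not depend on the order of the entries of $\alpha$.
\item[(b)] $\tJ(\alpha)=0$ if $z(\alpha)=1$, and $\tJ(0,0,0)=q+1$.
\item[(c)] $\sum_{\alpha \in T} \tJ(\alpha) = \Rk+q+1$ and $\sum_{\alpha \in T} z(\alpha) = 3k$.
\end{itemize}
\end{prop}

\begin{proof}
The sum defining $J(\alpha)$ may be taken over $x \neq 0,1$. The substitution $x \mapsto 1-x$ exchanges $\alpha_0$ and $\alpha_1$. As $\chi(-1)=1$, the substitution $x \mapsto 1/x$ exchanges $\alpha_0$ and $\alpha_\infty$. This proves (a). Next, $J(s,0,-s)=\sum_{x \neq 0,1}\chi^s(x)$ is $-1$ for $s \neq 0$ and $q-2$ for $s=0$, which gives (b). The triples with $z(\alpha)=0$ contribute $\Rk$ to the first sum in (c), and the others are covered by (b). Finally, each of the three entries vanishes on exactly $k$ triples.
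\end{proof}

\subsection{Finite Field Hypergeometric Functions}
The next expression is due to Greene \cite{G2}. We derive it from the definition for completeness.

\begin{lemma}\label{lem_CharSum}
For all $\vec{t} \in (\Zk)^5$,
$$q^2 \, \hyp = \sum_{x,y \in \Fq} \chi^{t_1-t_5}(x) \, \chi^{t_5-t_3}(1-x) \, \chi^{t_2}(y) \, \chi^{t_4-t_2}(1-y) \, \chi^{-t_1}(x-y).$$
\end{lemma}

\begin{proof}
Let $U:=\Fq \setminus \{0,1\}$, on which $u \mapsto u':=u/(u-1)$ is an involution. Insert $\binom{A}{B}=\frac{1}{q}\sum_{u \in U} A(u)\bar{B}(u-1)$ three times in (\ref{for_Def}) and sum over $\psi$. By orthogonality,
$$q^2 \, \hyp = \sum_{\substack{u,v,w \in U \\ u'v'w'=1}} \chi^{t_1}(u) \, \chi^{t_2}(v) \, \chi^{-t_4}(v-1) \, \chi^{t_3}(w) \, \chi^{-t_5}(w-1).$$
The solutions of $u'v'w'=1$ are $(u',v',w')=(x/y,\,y,\,1/x)$, with $x$ and $y$ distinct elements of $U$. Substituting $u=x/(x-y)$, $v=y/(y-1)$ and $w=1/(1-x)$, and using $\chi(-1)=1$, gives the result.
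\end{proof}

\section{Labelings of $K_5$ and Proofs of Theorems \ref{thm_Main1} and \ref{thm_Main3}}\label{sec_Labelings}
Take $K_5$ to have vertex set $V:=\{0,1,\infty,a,b\}$, where $a$ and $b$ are symbols. A \emph{labeling} $e$ assigns to each edge $ij$ an element $e_{ij}=e_{ji}$ of $\Zk$ so that
\begin{itemize}
\item the four labels at each vertex sum to zero; and
\item all ten labels sum to zero.
\end{itemize}
The permutations of $V$ act on the set $L$ of labelings. We call an edge and a triangle \emph{opposite} if they have no vertex in common. Subtracting the sums at $i$ and at $j$ from the sum of all ten labels shows that
\begin{equation}\label{for_Opp}
e_{ij} \textup{ is the sum of the three labels on the triangle opposite } ij.
\end{equation}

To $\vec{t} \in (\Zk)^5$ we attach the label $e_{ab}=-t_1$ and the nine labels below, where $P \setminus i$ denotes the edge joining the two elements of $P$ other than $i$.
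\begin{equation}\label{for_Table}
\begin{array}{c|ccc}
i & e_{ai} & e_{bi} & e_{P \setminus i} \\ \hline
0 & t_1-t_5 & t_2 & t_2-t_5 \\
1 & t_5-t_3 & t_4-t_2 & t_4+t_5-t_1-t_2-t_3 \\
\infty & t_3 & t_1-t_4 & t_3-t_4
\end{array}
\end{equation}
Adding up shows that this is a labeling. As $\vec{t}$ varies, $(e_{a0},e_{a1},e_{b0},e_{b1},e_{ab})$ takes each value in $(\Zk)^5$ exactly once. These five labels determine any labeling, by the conditions at $a$ and $b$ and by (\ref{for_Opp}). We may therefore identify $(\Zk)^5$ with $L$. By Lemma \ref{lem_CharSum}, $q^2\,\hyp$ then becomes
\begin{equation}\label{for_F}
F(e) := \sum_{x,y \in \Fq} \chi^{e_{a0}}(x) \, \chi^{e_{a1}}(1-x) \, \chi^{e_{b0}}(y) \, \chi^{e_{b1}}(1-y) \, \chi^{e_{ab}}(x-y).
\end{equation}
Comparing the ten labels with the definition of $X_k$, we see that
\begin{equation}\label{for_Xk}
\vec{t} \in X_k \iff \textup{no label of $e$ is zero}.
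\end{equation}

\begin{lemma}\label{lem_Sym}
$F(e)$ is invariant under all permutations of $V$.
\end{lemma}

\begin{proof}
Given an injective map $V \to \mathbb{P}^1(\Fq)$, represent the image of each $i \in V$ by a vector $w_i \in \Fq^2$, and form the product
$$\prod_{ij} \chi^{e_{ij}}\bigl(\det(w_i,w_j)\bigr)$$
over the ten edges. The order of $i$ and $j$ does not matter, since $\chi(-1)=1$. Rescaling $w_i$ leaves the product unchanged, since the labels at $i$ sum to zero. So does applying an element of $\mathrm{GL}_2(\Fq)$ to all five vectors, since the ten labels sum to zero.

The product is thus a function on the $\mathrm{PGL}_2(\Fq)$-orbits of injective maps. Each orbit contains exactly one map of the form $(0,1,\infty,a,b) \mapsto (0,1,\infty,x,y)$. If we represent $\infty$ by $(1,0)$ and $c \in \Fq$ by $(c,1)$, the product is the summand of (\ref{for_F}). Hence $F(e)$ is the sum of the product over all orbits, and this description treats the five vertices alike.
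\end{proof}

The following is a condensed form of the counting argument in \cite[Section 4]{DM}.

\begin{proof}[Proof of Theorems \ref{thm_Main1} and \ref{thm_Main3}]
The maps $x \mapsto cx+d$, with $c \in S_k$ and $d \in \Fq$, are automorphisms of $G_k(q)$. They act transitively on its $q(q-1)/k$ ordered pairs of adjacent vertices. Counting ordered complete subgraphs according to their first two vertices, we get
\begin{align*}
24 \, \mathcal{K}_4(G_k(q)) &= \tfrac{q(q-1)}{k} \cdot \#\{(x,y) \mid x,\ 1-x,\ y,\ 1-y,\ x-y \in S_k\},\\
6 \, \mathcal{K}_3(G_k(q)) &= \tfrac{q(q-1)}{k} \cdot \#\{x \mid x,\ 1-x \in S_k\}.
\end{align*}
The indicator function of $S_k$ on $\Fq$ is $\frac{1}{k}\sum_{s \in \Zk}\chi^s$. So the first set has $k^{-5}\sum_{e \in L}F(e)$ elements, which proves Theorem \ref{thm_Main1}. The second has $k^{-2}\sum_{\alpha \in T}J(\alpha)$ elements, and Theorem \ref{thm_Main3} follows from Proposition \ref{prop_Jac}(c).
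\end{proof}

\section{Proof of Theorem \ref{thm_Main2}}\label{sec_Proof}
Let $Z(e)$ be the graph on $V$ formed by the edges with label zero, and let $Y$ be the set of labelings for which $Z(e)$ has at least one edge. By Theorem \ref{thm_Main1} and (\ref{for_Xk}), it remains to evaluate $\sum_{e \in Y}F(e)$.

If $ij$ is an edge of $Z(e)$, then the labels on the opposite triangle sum to zero, by (\ref{for_Opp}). Let $J_{ij}(e)$ be the Jacobi sum of this triple, which is well defined by Proposition \ref{prop_Jac}(a). Let $m(e)$ be the number of unordered pairs of disjoint edges of $Z(e)$. We define
\begin{equation}\label{for_tF}
\tF(e) := F(e) + \sum_{ij \in Z(e)} J_{ij}(e) + m(e).
\end{equation}
By Lemma \ref{lem_Sym}, $\tF$ is invariant under permutations of $V$, so on $Y$ it is enough to know it when $e_{ab}=0$. Such labelings correspond bijectively to pairs $(\alpha,\beta) \in T^2$, by
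\begin{equation}\label{for_ab}
e_{ai}=\alpha_i, \qquad e_{bi}=\beta_i, \qquad e_{P \setminus i}=\alpha_i+\beta_i \qquad (i \in P).
\end{equation}

\begin{lemma}\label{lem_Product}
Suppose $e_{ab}=0$, and let $n$ be the number of $i \in P$ with $\alpha_i=\beta_i=0$. Then
$$\tF(e) = \tJ(\alpha)\,\tJ(\beta) + qn.$$
\end{lemma}

\begin{proof}
When $e_{ab}=0$, the last factor in (\ref{for_F}) only removes the terms with $x=y$. Thus
\begin{equation}\label{for_Part1}
F(e) = J(\alpha)J(\beta) - J(\alpha+\beta).
\end{equation}

We read off the $J_{ij}(e)$ from (\ref{for_ab}). The triangle opposite $ab$ carries the triple $\alpha+\beta$. If $\alpha_i=0$, the triangle opposite $ai$ carries $\beta$. If $\beta_i=0$, the triangle opposite $bi$ carries $\alpha$. If $\alpha_i+\beta_i=0$, the triangle opposite $P \setminus i$ carries $(\alpha_i,0,-\alpha_i)$, whose Jacobi sum is $q-2$ when $\alpha_i=0$ and $-1$ otherwise. Therefore
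\begin{equation}\label{for_Part2}
\sum_{ij \in Z(e)} J_{ij}(e) = J(\alpha+\beta) + z(\alpha)J(\beta) + z(\beta)J(\alpha) - z(\alpha+\beta) + (q-1)n.
\end{equation}

The pairs of disjoint edges of $K_5$ are of three kinds: $\{ab, P \setminus i\}$; $\{ai,bj\}$ with $i \neq j$; and $\{ai,P \setminus i\}$ or $\{bi,P \setminus i\}$. Counting those in $Z(e)$, kind by kind,
\begin{equation}\label{for_Part3}
m(e) = z(\alpha+\beta) + \bigl(z(\alpha)z(\beta)-n\bigr) + 2n.
\end{equation}
The sum of (\ref{for_Part1})--(\ref{for_Part3}) is $(J(\alpha)+z(\alpha))(J(\beta)+z(\beta))+qn$.
\end{proof}

We now sum $\tF$ over $Y$. Call an edge of $Z(e)$ \emph{isolated} if it meets no other edge of $Z(e)$. A graph on five vertices with a vertex of degree four has no isolated edge, so the following three cases partition $Y$.

\medskip
\noindent\underline{Case 1 ($Z(e)$ has an isolated edge):}
The edge $ab$ is an isolated edge of $Z(e)$ exactly when $e_{ab}=0$ and $z(\alpha)=z(\beta)=0$. Then $\tF(e)=J(\alpha)J(\beta)$, so these labelings contribute $\Rk^2$. Among them, the edge $P \setminus 0$ is also an isolated edge of $Z(e)$ exactly when
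$$\alpha=(s,t,-s-t), \qquad \beta=(-s,v,s-v), \qquad \alpha+\beta=(0,v+t,-v-t),$$
with $s$, $t$, $v$, $s+t$, $v-s$ and $v+t$ all non-zero. These labelings contribute $\Sk$. Now $K_5$ has ten edges and fifteen pairs of disjoint edges, both sets are permuted transitively, and no three edges are pairwise disjoint. By inclusion--exclusion, this case contributes
\begin{equation}\label{for_Case1}
10\,\Rk^2 - 15\,\Sk.
\end{equation}

\noindent\underline{Case 2 ($Z(e)$ has a vertex of degree four):}
The vertex $a$ has degree four exactly when $e_{ab}=0$ and $\alpha=0$. Then $\tF(e)=(q+1)\tJ(\beta)+q\,z(\beta)$. By Proposition \ref{prop_Jac}(c), the sum over $\beta$ is $(q+1)(\Rk+q+1)+3kq$. If $b$ has degree four as well, then $\beta=0$ and so $e=0$. Hence, on adding over the five vertices, we count each labeling once, except that $e=0$ is counted five times. As $\tF(0)=(q+1)^2+3q$, this case contributes
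\begin{multline}\label{for_Case2}
5\bigl[(q+1)(\Rk+q+1)+3kq\bigr] - 4\bigl[(q+1)^2+3q\bigr] \\
= 5(q+1)\,\Rk + q^2 + (15k-10)\,q + 1.
\end{multline}

\noindent\underline{Case 3 (all other $e \in Y$):}
Here $\tF(e)=0$. To see this, note that no vertex of $Z(e)$ has degree three, because the labels at a vertex sum to zero. So all degrees are at most two. We may assume $e_{ab}=0$. As $ab$ is not isolated, $z(\alpha)=1$ or $z(\beta)=1$, and so $\tJ(\alpha)\tJ(\beta)=0$ by Proposition \ref{prop_Jac}(b). If $n>0$, then $Z(e)$ contains a triangle, which must be a connected component. By (\ref{for_Opp}) the opposite edge also lies in $Z(e)$, and it is then isolated, a contradiction. Thus $n=0$.

\medskip
Finally, we sum the correction terms in (\ref{for_tF}), one edge or pair of edges at a time. The edge $ab$ contributes $\sum_{\alpha,\beta \in T}J(\alpha+\beta)=k^2\sum_{\alpha \in T}J(\alpha)$. The pair $\{ab,P \setminus 0\}$ contributes the number of $(\alpha,\beta) \in T^2$ with $\alpha_0+\beta_0=0$, which is $k^3$. By symmetry and Proposition \ref{prop_Jac}(c),
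\begin{equation}\label{for_Corr}
\sum_{e \in Y}\bigl(\tF(e)-F(e)\bigr) = 10k^2\,(\Rk+q+1-3k) + 15k^3.
\end{equation}
Adding (\ref{for_Case1}) and (\ref{for_Case2}), and subtracting (\ref{for_Corr}), we obtain
\begin{multline*}
\sum_{e \in Y}F(e) = 10\,\Rk^2 + 5(q-2k^2+1)\,\Rk - 15\,\Sk \\
+ q^2 - 5(2k^2-3k+2)\,q + 15k^3-10k^2+1.
\end{multline*}
Together with Theorem \ref{thm_Main1}, this proves Theorem \ref{thm_Main2}. \qed

\section{Connections to the Moduli Space of Five Points}\label{sec_Moduli}
We close by explaining where (\ref{for_tF}) comes from. Nothing in this section is used in the proofs.

The orbits in Lemma \ref{lem_Sym} are the $\Fq$-points of the moduli space $\mathcal{M}_{0,5}$ of five distinct points on a projective line. The complex counterparts of $F(e)$ are the double integrals of Dixon and of Rhin and Viola, which Brown \cite{B} treats as periods of this space. The compactification $\bar{\mathcal{M}}_{0,5}$ adds one line for each edge of $K_5$, and two of these lines meet precisely when the edges are disjoint. The summand of $F(e)$ extends across the lines whose label is zero. Passing from $F$ to $\tF$ includes the points of these lines which lie on no other, giving the $J_{ij}(e)$, and the points where two of them cross, giving $m(e)$. In the same way, $\tJ$ completes a Jacobi sum to a sum over $\mathbb{P}^1$.

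The surface $\bar{\mathcal{M}}_{0,5}$ is the blow-up of $\mathbb{P}^1 \times \mathbb{P}^1$ at $(0,0)$, $(1,1)$ and $(\infty,\infty)$; see \cite{GM}. This suggests the shape of Lemma \ref{lem_Product}, with the product coming from $\mathbb{P}^1 \times \mathbb{P}^1$ and the term $qn$ from the blown-up points. The labelings themselves are the characters of the Galois group of Hirzebruch's Kummer covering of this surface \cite{H}, whose symmetry under permutations of the five points is exploited by Bauer and Catanese \cite{BC}.

\end{document}
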